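\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ubq}{The Ubiquity Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}

\title[Ubiquity and extensive tree-decompositions]{A short proof of the ubiquity of locally finite graphs with extensive tree-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

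\begin{abstract}
A graph $G$ is \emph{ubiquitous} if any graph with $n$ disjoint $G$-minors for every $n$ has infinitely many disjoint $G$-minors. Andreae conjectured that all connected, locally finite graphs have this property. Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen confirmed this for those with an \emph{extensive tree-decomposition}, which include those of finite tree-width. Their proof rests on a classification of the thick ends of arbitrary graphs.

We give a short proof of their theorem that needs no such classification. It uses only the theorems of Menger and Ramsey.
\end{abstract}

\maketitle

\section{Introduction}

Write $\alpha G$ for the graph consisting of $\alpha$ disjoint copies of $G$. For a containment relation $\vartriangleleft$, call $G$ \emph{$\vartriangleleft$-ubiquitous} if $\aleph_0G\vartriangleleft\Gamma$ holds for each graph $\Gamma$ that satisfies $nG\vartriangleleft\Gamma$ for all $n\in\N$. The subject began with Halin's theorems that the ray~\cite{H65} and the double ray~\cite{H70} are ubiquitous as subgraphs. For subgraphs and topological minors there are simple counterexamples (see~\cite{A13}), although trees are ubiquitous as topological minors~\cite{A79,I}.

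For the minor relation $\preceq$, Andreae~\cite{A02} found an uncountable counterexample and proposed the following.

\begin{ubq}
All connected, locally finite graphs are $\preceq$-ubiquitous.
\end{ubq}

Carmesin~\cite{C23} showed that connectedness cannot be omitted. Andreae~\cite{A13} proved the conjecture for graphs whose blocks are finite and which have finitely many ends or finite tree-width. Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen then obtained the following much more general result. Extensive tree-decompositions are defined in Section~\ref{s:extensive}.

\begin{theorem}[{\cite[Theorem 1.5]{III}}]\label{t:main}
If a connected, locally finite graph has an extensive tree-decomposition, then it is $\preceq$-ubiquitous.
\end{theorem}

Using well-quasi-ordering theorems, they also constructed such decompositions for two natural classes of graphs \cite[Section 5]{III}. Together with those constructions, which we do not revisit, the theorem gives the following.

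\begin{corollary}[\cite{III}]
A connected, locally finite graph is $\preceq$-ubiquitous if its tree-width is finite, or if it has only finitely many ends and all their degrees are finite.
\end{corollary}

The proof of Theorem~\ref{t:main} in \cite{III}, the only one we know of, depends on the structure theory developed in \cite{II}. There a pebble-pushing game is used to show that each thick end is \emph{pebbly}, \emph{grid-like} or \emph{half-grid-like}. A pebbly end yields an infinite clique minor. In the other two cases, one constructs a partial cyclic or linear order on the `core' rays of the end, and carries it through a recursion with two kinds of step.

In this paper we prove Theorem~\ref{t:main} from first principles, with a single kind of step and the same argument for every end. There are two new ingredients. First, up to rerouting, there are only finitely many ways for $k$ labelled disjoint rays to lie in an end (Lemma~\ref{l:classes}). Ramsey's theorem lets us work with these classes without knowing what they are. Second, a counting argument in a spanning tree strengthens the linking lemma of \cite{I}, so that we can link onto \emph{all} the rays of $n$ minors while avoiding a further one (Lemma~\ref{l:strong}).

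The remaining ideas come from earlier work. Building the minors piece by piece along rays of self-similarity goes back to Andreae~\cite{A79,A13}. Concentration at an end and the weak linking lemma are from \cite{I}. Ray graphs and transition functions are from \cite{II}. Push-outs, transition boxes with spare rays, and the separate treatment of the boughs that miss the chosen end are from \cite{III}. We prove everything that we need about these notions.

\section{Proof sketch}\label{s:sketch}

Suppose first that $G$ has just one end, of finite degree $d$. Beyond suitable finite sets of vertices, $G$ then has $d$ disjoint rays along which the rest of $G$ reappears as a minor, arbitrarily far out. We may assume that the $G$-minors in $\Gamma$ accumulate at an end $\epsilon$, and for this sketch we assume that their rays lie in $\epsilon$.

At stage $n$ we have $n$ disjoint $G$-minors, and we have committed ourselves to a finite part of each. From these parts a family $\Rc$ of $nd$ disjoint rays leads to $\epsilon$. To make room for another minor, we take a large set $\Fc$ of disjoint $G$-minors far out in $\Gamma$. We would like to reroute $\Rc$ onto the rays of $n$ members of $\Fc$, avoiding one further member. The latter becomes our new minor, and by self-similarity the former supply new continuations of the $n$ finite parts.

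For this to work, each ray must be sent to its counterpart. Write $\Rc\sim\Sc$ if, arbitrarily far out, $\Rc$ can be rerouted onto $\Sc$ respecting the labels. This is an equivalence relation with finitely many classes. Call a tuple of $n$ minors \emph{typical} if, arbitrarily far out, there are arbitrarily large sets $\Fc$ in which any $n$ members, suitably ordered, have rays equivalent to those of the tuple. By Ramsey's theorem typical tuples are plentiful. Our only induction hypothesis is that the current tuple is typical.

It remains to avoid one member of $\Fc$. Here we initially ignore the labels. We fix many disjoint rays in $\epsilon$ and link them to distinct members of $\Fc$, leaving half of $\Fc$ untouched. By averaging, some untouched member splits the rays of the others into boundedly many ends. So many of the members we have reached distribute their rays among these ends in the same way. Menger's theorem now links $nd$ of the fixed rays onto the rays of $n$ of these members. A finite \emph{transition box}, prepared before $\Fc$ was chosen, connects $\Rc$ to those $nd$ rays in the correct order.

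In general, some rays of a $G$-minor may miss $\epsilon$. The parts of the minor belonging to them can be pushed away from $\epsilon$, where they do not interfere.

Section~\ref{s:prelim} fixes notation and the end $\epsilon$, and Section~\ref{s:extensive} derives what we need from extensive tree-decompositions. The linking lemmas are proved in Section~\ref{s:linking}, and typical tuples are found in Section~\ref{s:types}. Section~\ref{s:induction} contains the recursion, and Section~\ref{s:outlook} some closing remarks.

\section{Preliminaries}\label{s:prelim}

Our notation follows \cite{D16}, with $\N=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. We identify a set of vertices with the subgraph it induces. We use the following two theorems.
\begin{itemize}
\item \emph{Menger's theorem} \cite[Proposition 8.4.1]{D16}. Let $A,B$ be vertex sets in a possibly infinite graph, and let $k\in\N$. If no set of fewer than $k$ vertices meets all $A$--$B$ paths, then there are $k$ disjoint $A$--$B$ paths.
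\item \emph{Ramsey's theorem} \cite[Section 9.1]{D16}. For all $n,c,M\in\N$ there is an $M'$ such that each $c$-colouring of the $n$-subsets of an $M'$-set is constant on the $n$-subsets of some $M$-subset.
\end{itemize}

\subsection{Rays}

For a vertex $x$ on a ray $R$, we write $Rx$ for the initial segment ending in $x$ and $xR$ for the tail starting in $x$. Two rays of a graph are \emph{equivalent} if each finite vertex set is avoided by some path between them. The equivalence classes are the \emph{ends} of the graph.

\begin{lemma}\label{l:menger}
Let $S_1,\dots,S_k$ be disjoint rays in a graph, and let $A$ be a vertex set that cannot be separated from any $S_i$ by fewer than $k$ vertices. Then there are disjoint rays $Q_1,\dots,Q_k$ starting in $A$ such that each $Q_i$ shares a tail with $S_i$.
\end{lemma}

\begin{proof}
For each $i$ choose $k$ disjoint $A$--$S_i$ paths. Let $F$ be the union of all these paths, and pick $y_i\in S_i$ such that $y_iS_i$ avoids $F$. A set of fewer than $k$ vertices misses some $S_i$ and one of the paths chosen for $S_i$. Hence $F\cup\bigcup_i S_iy_i$ contains $k$ disjoint paths from $A$ to $\{y_1,\dots,y_k\}$. Extend them by the tails $y_iS_i$.
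\end{proof}

\subsection{Models}

\begin{definition}[Model]
An \emph{$F$-model} in $\Gamma$ is a map $H$ that assigns to the vertices of $F$ disjoint, finite, non-empty, connected sets $H(v)\subseteq V(\Gamma)$, such that $\Gamma$ has an edge between $H(u)$ and $H(v)$ whenever $uv\in E(F)$. We put $H(U)=\bigcup_{v\in U}H(v)$, and also write $H$ for the set $H(V(F))$.
\end{definition}

If $F$ is locally finite, then any $F$-minor can be shrunk to an $F$-model, retaining a prescribed vertex in each branch set if we wish. Indeed, each branch set needs to contain the endvertices of only finitely many edges.

\subsection{Concentration towards an end}

From now on, $G$ is a connected, locally finite graph, and $\Gamma$ contains $n$ disjoint $G$-models for every $n$. We have to show that $\aleph_0G\preceq\Gamma$. Since $G$-models are countable, we may assume that $\Gamma$ is countable. Write $V(\Gamma)=\{v_1,v_2,\dots\}$ and $X_p=\{v_1,\dots,v_p\}$. If infinitely many components of some $\Gamma-X_p$ contain a $G$-model then we are done, so we assume that this does not happen.

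\begin{lemma}\label{l:concentration}
There are $C_1\supseteq C_2\supseteq\cdots$ such that each $C_p$ is a component of $\Gamma-X_p$ containing arbitrarily many disjoint $G$-models.
\end{lemma}

\begin{proof}
Start with $C_0=\Gamma$. If $C_{p-1}$ contains arbitrarily many disjoint $G$-models, then so does $C_{p-1}-v_p$. These models are connected and lie in finitely many components of $C_{p-1}-v_p$, one of which will serve as $C_p$.
\end{proof}

\begin{definition}[$\epsilon$-rays, bounded sets]
An \emph{$\epsilon$-ray} is a ray with a tail in every $C_p$. A set of vertices is \emph{bounded} if it misses some $C_p$.
\end{definition}

If there are any $\epsilon$-rays, they form an end of $\Gamma$. Finite sets are bounded, and so are finite unions of bounded sets. A ray that is not an $\epsilon$-ray has a tail in a component of some $\Gamma-X_p$ other than $C_p$, and is therefore bounded.

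\section{Extensive tree-decompositions and self minors}\label{s:extensive}

Let $(T,(V_t)_{t\in T})$ be a tree-decomposition of $G$, where $T$ is rooted. For an edge $e$ of $T$ with lower end $e^-$ and upper end $e^+$, the \emph{bough} $B(e)$ is the union of the parts $V_t$ with $t\geq e^+$ in the tree order. Put
\[
S(e)=V_{e^-}\cap V_{e^+}\qquad\text{and}\qquad B^\circ(e)=B(e)\setminus S(e),
\]
and obtain $G_e$ from $G[B(e)]$ by deleting the edges inside $S(e)$.

\begin{definition}[Extensive tree-decomposition, {\cite[Section 4]{III}}]\label{d:extensive}
The decomposition is \emph{extensive} if $T$ is locally finite, all parts are finite, each vertex lies in finitely many parts, and each edge $e$ of $T$ satisfies the following. There are disjoint, equivalent rays $R_{e,s}$ in $G$, one starting at each $s\in S(e)$, and there are edges $e'$ above $e$, at arbitrarily large distance from $e$, such that
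\begin{itemize}
\item every $R_{e,s}$ meets $S(e')$;
\item $G[B(e')]$ contains a $G_e$-minor in which the branch set of each $s\in S(e)$ includes $V(R_{e,s})\cap S(e')$.
\end{itemize}
\end{definition}

Fix such a decomposition and such rays. Note that $B(e')$ avoids any given finite set once $e'$ is far enough from the root. In particular, $R_{e,s}$ meets $B^\circ(e)$. As it meets $S(e)$ only in $s$, we have $R_{e,s}-s\subseteq B^\circ(e)$.

Let $U_m$ be the union of the parts at nodes of height at most $m$, and let $E_m$ be the set of edges of $T$ between heights $m$ and $m+1$. Both sets are finite. We fix $m_0$ with $U_{m_0}\neq\emptyset$ and consider only $m\geq m_0$. For $e\in E_m$ we have $B(e)\cap U_m=S(e)$, and these $B^\circ(e)$ are pairwise disjoint. Moreover,
\begin{equation}\label{e:split}
G=G[U_m]\cup\bigcup_{e\in E_m}G_e .
\end{equation}
Since $G$ is connected, each component of such a $G_e$ meets $S(e)$.

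\begin{definition}[Pullbacks, open and closed edges]
Let $H$ be a $G$-model in $\Gamma$, and let $R_{e,s}=sr_1r_2\dots$. The \emph{pullback} $H_{e,s}$ is a ray that starts at a neighbour of $H(s)$ in $H(r_1)$ and runs through $H(r_1),H(r_2),\dots$ in turn, using no other vertices. The edge $e$ is \emph{open} in $H$ if some $H_{e,s}$ is an $\epsilon$-ray, and \emph{closed} otherwise.
\end{definition}

To make pullbacks unique, we always use the first suitable edge between two branch sets, and the first suitable path across a branch set, in fixed enumerations of the edges and paths of $\Gamma$. Then, up to a finite initial segment, $H_{e,s}$ depends only on the restriction of $H$ to $B^\circ(e)$.

The pullbacks $H_{e,s}$ with $e\in E_m$ are disjoint and avoid $H(U_m)$. For fixed $e$ they are equivalent, because a finite set meets only finitely many branch sets. So they are all $\epsilon$-rays if $e$ is open, and all bounded if $e$ is closed.

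\begin{lemma}\label{l:witness}
Let $H$ be a $G$-model, let $e\in E_m$, and let $Z\subseteq V(\Gamma)$ be finite. Then there is a $G_e$-model $W\subseteq H(B^\circ(e))\setminus Z$ such that each $H_{e,s}$ meets $W$ and does so first in $W(s)$. If all the $H_{e,s}$ miss $C_p$, then $W$ can be chosen to miss $C_p$.
\end{lemma}

We call such a $W$ a \emph{witness for $e$ in $H$}.

\begin{proof}
Choose $e'$ as in Definition~\ref{d:extensive} such that $B(e')$ avoids $S(e)$ and every $v$ for which $H(v)$ meets $Z$. The first vertex $x_s$ of $R_{e,s}$ in $B(e')$ has a neighbour outside $B(e')$, so it lies in $S(e')$. Hence $G[B(e')]$ contains a $G_e$-model $W_0$ with $x_s\in W_0(s)$ for all $s$. Put $W(v)=H(W_0(v))$. The first vertex of $H_{e,s}$ in $W$ lies in $H(x_s)\subseteq W(s)$.

For the last assertion, add $X_p$ to $Z$. Each component of $W$ includes some $W(s)$, so it meets $H_{e,s}$ and has a vertex outside $C_p$. As it is connected and avoids $X_p$, it misses $C_p$.
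\end{proof}

\begin{definition}[Gluing, push-out]\label{d:glue}
Let $H$ be a $G$-model, and let $W_e$ ($e\in E_m$) be $G_e$-models disjoint from each other and from $H(U_m)$. For $e\in E_m$ and $s\in S(e)$, let $P_{e,s}$ be a path from a neighbour of $H(s)$ to $W_e(s)$. Suppose that these paths are disjoint and meet $H(U_m)\cup\bigcup_eW_e$ only in their last vertices. By \eqref{e:split}, we obtain a $G$-model $H'$ by setting
\[
H'(v)=\begin{cases}
H(v)\cup\bigcup_{e\in E_m:\,v\in S(e)}\big(V(P_{e,v})\cup W_e(v)\big)&\text{if }v\in U_m,\\
W_e(v)&\text{if }v\in B^\circ(e),\ e\in E_m.
\end{cases}
\]
We say that $H'$ arises by \emph{gluing} the $W_e$ to $H(U_m)$ along the $P_{e,s}$. In particular, witnesses in $H$ can be glued along initial segments of the pullbacks $H_{e,s}$. In that case $H'\subseteq H$, and we call $H'$ a \emph{push-out} of $H$.
\end{definition}

\section{Linkages between rays}\label{s:linking}

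The graph $G$ plays no role in this section.

\subsection{Reroutings}

\begin{definition}[Bundle, rerouting]
A \emph{bundle} is a finite indexed family of disjoint $\epsilon$-rays. Two bundles with the same index set \emph{have the same tails} if corresponding rays share a tail.

The \emph{$p$-stub} of an $\epsilon$-ray $R$ is its shortest initial segment $Rx$ with $xR\subseteq C_p$. A \emph{$p$-rerouting} of a bundle $\Rc$ is a bundle with the same index set whose rays have the same $p$-stubs as the corresponding rays of $\Rc$. We write $\Rc\sim\Sc$ if, for every $p$, some $p$-rerouting of $\Rc$ has the same tails as $\Sc$.
\end{definition}

In the language of \cite{II}, $\Rc\sim\Sc$ says that the identity is a transition function from $\Rc$ to $\Sc$. Being a $p$-rerouting is an equivalence relation, and for $q\geq p$ every $q$-rerouting is a $p$-rerouting.

Suppose that $\Rc$ and $\Sc$ have the same tails. For large $q$, the set $C_q$ misses the initial segments that lead up to the common tails, and so
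\begin{equation}\label{e:exchange}
\text{corresponding $q$-stubs have the same last vertex and the same vertices in $C_q$.}
\end{equation}
In that case, any $q$-rerouting of $\Sc$ becomes a $q$-rerouting of $\Rc$ when we exchange its stubs for those of $\Rc$.

\begin{definition}[Port]
A \emph{port of size $k$} is a pair $(A,D)$, where $D\subseteq V(\Gamma)$ includes some $C_r$, and $A$ is the set of initial vertices of $k$ disjoint $\epsilon$-rays in $D$. A bundle \emph{starts in} this port if its rays start in $A$ and lie in $D$.

In the \emph{$p$-port} of a bundle, $A$ consists of the last vertices of its $p$-stubs, and $D$ is obtained from $C_p$ by deleting all other vertices of these stubs.
\end{definition}

Thus, extending the $p$-stubs of $\Rc$ by a bundle that starts in the $p$-port of $\Rc$ gives a $p$-rerouting of $\Rc$.

\begin{lemma}[Weak linking lemma, cf.~{\cite[Lemma 4.3]{I}}]\label{l:weak}
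For every port $(A,D)$ of size $k$ and every bundle $\Sc$ of $k$ rays, some bundle with the same tails as $\Sc$ starts in $(A,D)$.
\end{lemma}

\begin{proof}
By taking tails, assume that $\Sc$ lies in $D$. A set $Z$ of fewer than $k$ vertices misses one of the $k$ rays defining the port. Any $C_r\subseteq D\setminus Z$ connects that ray to every ray of $\Sc$. So we can apply Lemma~\ref{l:menger} in $D$.
\end{proof}

\begin{lemma}\label{l:classes}
On the bundles with a given index set of size $k$, the relation $\sim$ is an equivalence relation with at most $k!$ classes. Bundles with the same tails belong to the same class.
\end{lemma}

\begin{proof}
If $\Rc$ and $\Sc$ have the same tails, then $\Rc\sim\Sc$ by definition. For transitivity, let $\Rc\sim\Sc\sim\Qc$ and $p\in\N$. Take a $p$-rerouting $\Rc'$ of $\Rc$ with the same tails as $\Sc$, and $q\geq p$ such that \eqref{e:exchange} holds for $\Rc'$ and $\Sc$. Some $q$-rerouting of $\Sc$ has the same tails as $\Qc$. Exchanging stubs turns it into a $q$-rerouting of $\Rc'$, which is a $p$-rerouting of $\Rc$.

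For a permutation $\pi$ of the index set, write $\Sc^\pi=(S_{\pi(i)})_i$. Let $\Rc$ and $\Sc$ be arbitrary. By Lemma~\ref{l:weak}, for each $p$ some $p$-rerouting of $\Rc$ has the same tails as some $\Sc^\pi$. One $\pi$ occurs for infinitely many $p$, and hence
\begin{equation}\label{e:perm}
\Rc\sim\Sc^\pi\quad\text{for some }\pi.
\end{equation}

For symmetry, suppose that $\Rc\sim\Sc$. By \eqref{e:perm}, there is a $\pi$ with $\Sc\sim\Rc^\pi$. Then $\Rc\sim\Rc^\pi$, and re-indexing gives $\Rc^{\pi}\sim\Rc^{\pi^2}\sim\Rc^{\pi^3}\sim\cdots$. As $\pi$ has finite order, $\Rc^\pi\sim\Rc$, and so $\Sc\sim\Rc$. Finally, \eqref{e:perm} bounds the number of classes.
\end{proof}

\subsection{Transition boxes}

The next lemma is a version of the transition box of \cite{III}. It lets us link from any rays of a large port, in any order, provided that we arrive in the correct class.

\begin{lemma}[Transition box]\label{l:box}
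Let $\Rc$ be a bundle, let $p,L\in\N$, and suppose that there are $L$ disjoint $\epsilon$-rays. Then there is a port $(A,D)$ of size $L$, with $D\subseteq C_p$, that has the following property. For every bundle $\Qc\sim\Rc$ starting in $(A,D)$, some $p$-rerouting of $\Rc$ has the same tails as $\Qc$ and meets $D$ only in vertices of $\Qc$.
\end{lemma}

\begin{proof}
Fix a bundle $\Jc$ of $L$ rays. Consider the finitely many bundles $\Sc$ that consist of rays of $\Jc$ and have the same index set as $\Rc$. Whenever $\Sc\sim\Rc$, fix a $p$-rerouting $\Rc_\Sc$ of $\Rc$ with the same tails as $\Sc$. Choose $q\geq p$ so large that, for every $\Sc$ under consideration,
\begin{enumerate}[label=(\alph*)]
\item if $\Sc\sim\Rc$, then \eqref{e:exchange} holds for $\Rc_\Sc$ and $\Sc$;
\item if $\Sc\not\sim\Rc$, then no $q$-rerouting of $\Sc$ has the same tails as $\Rc$.
\end{enumerate}
Let $(A,D)$ be the $q$-port of $\Jc$.

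Given $\Qc=(Q_i)_i$, let $S_i$ be the ray of $\Jc$ on which $Q_i$ starts, and put $\Sc=(S_i)_i$. Extending the $q$-stubs of $\Sc$ by $\Qc$ gives a $q$-rerouting $\Qc'$ of $\Sc$. Since $\Qc'\sim\Qc\sim\Rc$, some $q$-rerouting of $\Qc'$, and hence of $\Sc$, has the same tails as $\Rc$. So $\Sc\sim\Rc$ by (b). By (a), we can exchange the stubs of $\Qc'$ for those of $\Rc_\Sc$, and obtain a $p$-rerouting of $\Rc$. The new stubs, like the old ones, meet $D$ only in their last vertices.
\end{proof}

\subsection{The strong linking lemma}

\begin{definition}[Spider]
A \emph{$d$-spider} is a connected set $Y\subseteq V(\Gamma)$ together with a bundle of $d$ rays in $Y$, its \emph{legs}, such that the vertices of $Y$ not on any leg form a bounded set.
\end{definition}

The strong linking lemma of \cite[Lemma 4.4]{I} also finds a linkage that avoids one of many disjoint subgraphs, but it does not control which of their rays are reached. The first paragraph of our proof plays the role of that lemma. The rest provides the control.

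\begin{lemma}[Strong linking lemma]\label{l:strong}
Let $n,d\in\N$ and $L=2nd(4d)^d$, and let $(A,D)$ be a port of size $L$. Among any $2L$ disjoint $d$-spiders in $D$ there are distinct $Y_1,\dots,Y_{n+1}$ with the following property. Some bundle that starts in $(A,D)$ and avoids $Y_{n+1}$ has the same tails as the $nd$ legs of $Y_1,\dots,Y_n$.
\end{lemma}

\begin{proof}
Put $k=nd$. Applying Lemma~\ref{l:weak} to one leg from each of $L$ spiders, we find $L$ disjoint paths in $D$ that start in $A$ and end in distinct spiders. Choose such paths of minimum total length, and call the $L$ spiders in which they end \emph{used}. No path meets an unused spider, since we could otherwise cut it short there.

Define the \emph{ray graph} on the $2Ld$ legs by joining two legs if every $C_r$ contains a path between them that meets no other leg. This graph is connected. Indeed, given a partition of the legs into two non-empty classes, each $C_r$ contains a path between the classes with no inner vertex on a leg. Some pair of legs is joined in this way for infinitely many $r$, and hence for all $r$.

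Fix a spanning tree of the ray graph. Its degree sum is less than $4Ld$, and there are $L$ unused spiders. So the legs of some unused spider $Y_{n+1}$ have degree sum less than $4d$. Deleting them from the tree leaves a forest $F$ with fewer than $4d$ components. Put $D'=D\setminus Y_{n+1}$. This set includes our $L$ paths and all the other spiders.

Legs that are adjacent in $F$ are equivalent rays of $D'$. To see this, note that for large $r$ the set $C_r$ lies in $D$, misses any given finite set, and meets $Y_{n+1}$ only in its legs. Consequently, any two legs in the same component of $F$ are equivalent in $D'$.

Colour each used spider by the $d$-tuple of components of $F$ that contain its legs. There are at most $(4d)^d$ colours, so there is a set $\mathcal Y$ of $2k$ used spiders of the same colour. Let $Y_1,\dots,Y_n$ be any $n$ of them.

Let $S$ be a leg of one of $Y_1,\dots,Y_n$, and let $Z$ be a set of fewer than $k$ vertices. Then $Z$ meets fewer than $k$ spiders and fewer than $k$ of our paths. So it misses some $Y\in\mathcal Y$ together with the path from $A$ to $Y$. As $Y$ is connected and has a leg equivalent to $S$ in $D'$, there is an $A$--$S$ path in $D'\setminus Z$. Lemma~\ref{l:menger}, applied in $D'$, now gives the required bundle.
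\end{proof}

\section{Typical tuples of models}\label{s:types}

\begin{definition}[Type]
The \emph{$m$-legs} of a $G$-model $H$ are the pullbacks $H_{e,s}$ for which $e\in E_m$ is open in $H$. The \emph{$m$-bundle} of a tuple $(H_1,\dots,H_n)$ of disjoint $G$-models consists of all their $m$-legs $(H_i)_{e,s}$, indexed by the triples $(i,e,s)$. The \emph{$m$-type} of the tuple is the index set of this bundle together with its $\sim$-class.
\end{definition}

The $m$-bundle may be empty. By Lemma~\ref{l:classes}, there are only finitely many $m$-types of $n$-tuples for given $m$ and $n$.

\begin{definition}[Homogeneous, typical]
Let $\tau$ be an $m$-type of $n$-tuples. A finite set of at least $n$ disjoint $G$-models is \emph{$\tau$-homogeneous} if any $n$ of its members can be ordered to form a tuple of $m$-type $\tau$. The type $\tau$ is \emph{typical} if every $C_p$ contains arbitrarily large $\tau$-homogeneous sets. A tuple is \emph{$m$-typical} if its $m$-type is typical.
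\end{definition}

Since re-indexing preserves $\sim$, being $m$-typical does not depend on the order of the tuple.

\begin{lemma}\label{l:open}
For every typical $m$-type $\tau$ there is a set $O\subseteq E_m$ such that, in every member of a tuple of type $\tau$, the open edges of $E_m$ are exactly those in $O$.
\end{lemma}

\begin{proof}
A large $\tau$-homogeneous set has $n$ members with the same set $O$ of open edges in $E_m$. So the index set of $\tau$ is $\{(i,e,s)\colon i\in[n],\,e\in O,\,s\in S(e)\}$, and the index set determines the open edges of each member.
\end{proof}

\begin{lemma}\label{l:ramsey}
For all $m\geq m_0$ and $n,N\in\N$ there are $r,N'\in\N$ with the following property. Any $N'$ disjoint $G$-models in $C_r$ include $N$ models, any $n$ of which form an $m$-typical tuple.
\end{lemma}

\begin{proof}
As there are finitely many $m$-types of $n$-tuples, there are $r$ and $M\geq\max\{n,N\}$ such that $C_r$ contains no $\tau$-homogeneous set of size $M$ for any such type $\tau$ that is not typical. Order the given models linearly, and colour each $n$-subset by the $m$-type of its increasing enumeration. If $N'$ is large enough, Ramsey's theorem yields a $\tau$-homogeneous set of size $M$ for some $\tau$. This $\tau$ must be typical.
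\end{proof}

\section{The inductive argument}\label{s:induction}

Each step of the recursion adds one model and fixes one more level of the earlier ones.

\begin{lemma}[Extension lemma]\label{l:extend}
For every $m$-typical tuple $(H_1,\dots,H_n)$ there is an $(m+1)$-typical tuple $(H'_1,\dots,H'_{n+1})$ such that $H_i(v)\subseteq H'_i(v)$ for all $i\in[n]$ and $v\in U_m$.
\end{lemma}

\begin{proof}
Let $\Rc$ be the $m$-bundle and $\tau$ the $m$-type of $(H_1,\dots,H_n)$. Take $O$ from Lemma~\ref{l:open}, and put $d=\sum_{e\in O}|S(e)|$. Choose $p$ such that $C_p$ misses all the sets $H_i(U_m)$ and all the pullbacks $(H_i)_{e,s}$ with $e\in E_m\setminus O$. By Lemma~\ref{l:witness}, for each $i\in[n]$ and $e\in E_m\setminus O$ there is a witness $W_{i,e}$ for $e$ in $H_i$ that misses $C_p$ too. We call all these sets, pullbacks and witnesses the \emph{old material}.

\medskip\noindent\textbf{Part 1: Linking.}
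For a $G$-model $K$, let $Y_K\subseteq K$ consist of all pullbacks $K_{e,s}$ with $e\in E_m$, together with a finite connected subset of $K$ that includes $K(U_m)$. Then $Y_K$ is connected. If $d\geq1$ and $K$ belongs to a $\tau$-homogeneous set, then $Y_K$ with the $m$-legs of $K$ is a $d$-spider, because the other pullbacks are bounded.

Call a tuple $(K_1,\dots,K_{n+1})$ of disjoint $G$-models \emph{reachable} if some $p$-rerouting of $\Rc$ avoids $Y_{K_{n+1}}$ and has the same tails as the $m$-bundle of $(K_1,\dots,K_n)$.

\begin{claim}
There are $q\geq p$ and $N>n$ such that every $\tau$-homogeneous set of $N$ models in $C_q$ contains a reachable tuple.
\end{claim}

If $d=0$, take $q=p$ and $N=n+1$. Otherwise put $L=2nd(4d)^d$ and $N=2L$. The legs of a large $\tau$-homogeneous set provide $L$ disjoint $\epsilon$-rays. Let $(A,D)$ be the port given by Lemma~\ref{l:box} for $\Rc$, $p$ and $L$, and choose $q\geq p$ with $C_q\subseteq D$.

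Given a set as in the claim, apply Lemma~\ref{l:strong} to its spiders $Y_K$. We obtain members $K_1,\dots,K_{n+1}$ and a bundle $\Qc$ that starts in $(A,D)$, avoids $Y_{K_{n+1}}$, and has the same tails as the $m$-legs of $K_1,\dots,K_n$. By homogeneity, we may order $K_1,\dots,K_n$ to have type $\tau$. Indexing $\Qc$ accordingly, we have $\Qc\sim\Rc$. So Lemma~\ref{l:box} gives a $p$-rerouting of $\Rc$ with the same tails as $\Qc$, and this rerouting avoids $Y_{K_{n+1}}\subseteq D$. The claim follows.

\medskip\noindent\textbf{Part 2: Pushing out.}
Take $r$ and $N'$ from Lemma~\ref{l:ramsey}, applied to $m+1$, $n+1$ and $N$. Let $\Fc$ be a $\tau$-homogeneous set of $N'$ models in $C_q\cap C_r$. Pushing out can change the $(m+1)$-type of a tuple, so we push out all members of $\Fc$ before we select any of them.

For each reachable tuple in $\Fc$, fix a rerouting that shows it to be reachable. For each ray $Q$ of such a rerouting and the corresponding leg $S$, fix a vertex $y$ with $yQ=yS$. Let $Z$ be the vertex set of the union of all the paths $Qy$ and $Sy$. This set is finite.

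For each $K\in\Fc$ and $e\in E_m$, Lemma~\ref{l:witness} gives a witness $W_{K,e}$ for $e$ in $K$ that avoids $Z$, and that is bounded if $e\notin O$. Let $K'\subseteq K$ be the push-out formed with these witnesses. The models $K'$ are disjoint and lie in $C_r$. By the choice of $N'$, there are $N$ members of $\Fc$ such that the push-outs of any $n+1$ of them form an $(m+1)$-typical tuple. By the claim, these $N$ members contain a reachable tuple $(K_1,\dots,K_{n+1})$. Let $(Q_{i,e,s})$ be the rerouting of $\Rc$ that we fixed for it.

\medskip\noindent\textbf{Part 3: Gluing.}
Put $H'_{n+1}=K'_{n+1}$. For $i\in[n]$, obtain $H'_i$ by gluing the following to $H_i(U_m)$:
\begin{itemize}
\item for $e\in E_m\setminus O$, the model $W_{i,e}$, along initial segments of the $(H_i)_{e,s}$;
\item for $e\in O$, the model $W_{K_i,e}$, along initial segments of the $Q_{i,e,s}$.
\end{itemize}
We check that this gives disjoint $G$-models. The old material fits together just as it would in push-outs of the $H_i$. The members of $\Fc$ avoid it, since they lie in $C_p$. The disjoint rays $Q_{i,e,s}$ avoid it as well, since the $p$-stub of $Q_{i,e,s}$ lies in $H_i(B^\circ(e))$ with $e\in O$, and the rest lies in $C_p$.

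The ray $Q_{i,e,s}$ has the same initial vertex as $(H_i)_{e,s}$, which is a neighbour of $H_i(s)$. It stays in $Z$ until it follows a tail of $(K_i)_{e,s}$, and the part of $(K_i)_{e,s}$ before that tail also lies in $Z$. Hence, of the pairwise disjoint witnesses $W_{K,f}$, it meets only $W_{K_i,e}$, and it does so first in $W_{K_i,e}(s)$.

Finally, $K'_{n+1}$ is contained in $Y_{K_{n+1}}\cup\bigcup_fW_{K_{n+1},f}$. So it avoids the rays $Q_{i,e,s}$, and it avoids the witnesses in $K_1,\dots,K_n$ because it lies in $K_{n+1}$. Thus $H'_1,\dots,H'_{n+1}$ are disjoint $G$-models, and $H_i(v)\subseteq H'_i(v)$ for $i\in[n]$ and $v\in U_m$.

It remains to determine their type. Let $i\in[n]$, and let $f\in E_{m+1}$ lie above $e\in E_m$, so that $B^\circ(f)\subseteq B^\circ(e)$. If $e\in O$, then $H'_i$ and $K'_i$ agree on $B^\circ(e)$, so their corresponding pullbacks at $f$ share a tail. If $e\notin O$, then $H'_i(B^\circ(e))$ and $K'_i(B^\circ(e))$ are bounded, so $f$ is closed in both models. Therefore the $(m+1)$-bundles of $(H'_1,\dots,H'_{n+1})$ and $(K'_1,\dots,K'_{n+1})$ have the same index set and the same tails. The second tuple is $(m+1)$-typical, and hence so is the first.
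\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $m_n=m_0+n$. By Lemma~\ref{l:concentration} and Lemma~\ref{l:ramsey} with $n=N=1$, there is an $m_1$-typical tuple $(H^1_1)$. Repeated application of Lemma~\ref{l:extend} gives $m_n$-typical tuples $(H^n_1,\dots,H^n_n)$ such that $H^n_i(v)\subseteq H^{n+1}_i(v)$ whenever $i\leq n$ and $v\in U_{m_n}$. For $i\in\N$ and $v\in V(G)$, let
\[
H_i(v)=\bigcup\,\{H^n_i(v)\colon n\geq i\text{ and }v\in U_{m_n}\}.
\]
Each vertex of $G$ lies in $U_{m_n}$ for all large $n$, so this is an increasing union of non-empty connected sets. For distinct pairs $(i,v)$ and $(j,w)$, the sets $H^n_i(v)$ and $H^n_j(w)$ are disjoint for all large $n$, so $H_i(v)$ and $H_j(w)$ are disjoint. If $vw\in E(G)$, then $\Gamma$ has an edge between $H_i(v)$ and $H_i(w)$. Hence the $H_i(v)$ are the branch sets of an $\aleph_0G$-minor in $\Gamma$.
\end{proof}

\section{Outlook}\label{s:outlook}

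The lemmas of Section~\ref{s:linking} make no use of $G$, so they are available for other ubiquity problems. The connectedness of $G$ enters the linking argument through the connectedness of the spiders. This is what fails in Carmesin's example~\cite{C23}, the disjoint union of a finite graph and a ray.

Self-similarity is needed only to provide the rays $R_{e,s}$ and the witnesses of Lemma~\ref{l:witness}, but we do not know how to do without it. The authors of \cite{III} ask whether all connected, locally finite graphs have extensive tree-decompositions. A positive answer would settle the Ubiquity Conjecture, and our argument does not address that question.

\begin{thebibliography}{99}

\bibitem{A79} T.~Andreae, \emph{\"Uber eine Eigenschaft lokalfiniter, unendlicher B\"aume}, J. Combin. Theory Ser. B \textbf{27} (1979), 202--215.

\bibitem{A02} T.~Andreae, \emph{On disjoint configurations in infinite graphs}, J. Graph Theory \textbf{39} (2002), 222--229.

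\bibitem{A13} T.~Andreae, \emph{Classes of locally finite ubiquitous graphs}, J. Combin. Theory Ser. B \textbf{103} (2013), 274--290.

\bibitem{I} N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, \emph{Topological ubiquity of trees}, J. Combin. Theory Ser. B \textbf{157} (2022), 70--95. Numbering as in arXiv:1806.04008.

\bibitem{II} N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, \emph{Ubiquity of graphs with nowhere-linear end structure}, J. Graph Theory \textbf{103} (2023); arXiv:1809.00602.

\bibitem{III} N.~Bowler, C.~Elbracht, J.~Erde, J.~P.~Gollin, K.~Heuer, M.~Pitz and M.~Teegen, \emph{Ubiquity in graphs III: Ubiquity of locally finite graphs with extensive tree-decompositions}, arXiv:2012.13070 (2020).

\bibitem{C23} J.~Carmesin, \emph{On Andreae's ubiquity conjecture}, J. Combin. Theory Ser. B \textbf{162} (2023), 68--70.

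\bibitem{D16} R.~Diestel, \emph{Graph Theory}, 5th edition, Springer, 2016.

\bibitem{H65} R.~Halin, \emph{\"Uber die Maximalzahl fremder unendlicher Wege in Graphen}, Math. Nachr. \textbf{30} (1965), 63--85.

\bibitem{H70} R.~Halin, \emph{Die Maximalzahl fremder zweiseitig unendlicher Wege in Graphen}, Math. Nachr. \textbf{44} (1970), 119--127.

\end{thebibliography}

\end{document}
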